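\documentclass[a4paper]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\suchthat}{\,:\,}
\newcommand{\units}[1]{{#1^\times}}
\newcommand{\vphi}{\varphi}
\newcommand{\Pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bir}{\sim}

\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{que}[thm]{Question}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Multiples of Pfister Forms]{On the Birational Type of Neighbors of Multiples of Pfister Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Let $F$ be a field and let $q$ be a quadratic form on a finite dimensional
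$F$-vector space $V$ (see \cite{EKM} for the terminology).
We write $X_q\subseteq\bbP(V)$ for the quadric $q=0$, and call $q$
nonsingular if its polar form $b_q(x,y)=q(x+y)-q(x)-q(y)$ is nondegenerate.
A subform of codimension $c$ is the restriction of $q$ to a subspace of
codimension $c$. Varieties are geometrically integral and quasi-projective
over $F$. We write $X\bir Y$ when $X$ and $Y$ are birational over $F$,
and call $X$ ruled if $X\bir Y\times\bbP^1$ for some $Y$.

Two anisotropic smooth quadrics are stably birational exactly when each has a
point over the function field of the other. Much less is known about birational
equivalence, where there are two main open problems. The quadratic Zariski
problem \cite{Ohm} asks whether stably birational quadrics of the same dimension
are birational. Totaro's ruledness conjecture \cite{Totaro_aut,Totaro_bir}
predicts that an anisotropic quadric $X_q$ is ruled whenever the first Witt
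index $i_1(q)$ exceeds $1$. The converse of the conjecture is a theorem of
Karpenko; see \cite{KM} and \cite{Totaro_aut}.

The standard source of examples for both problems is multiplication by Pfister
forms. Given $a\in\units{F}$ and a quadratic form $\sigma$, put
$\Pf{a}\otimes\sigma=\sigma\perp(-a\sigma)$, and define $\rho\otimes\sigma$
for $\rho=\Pf{a_1,\dots,a_n}$ by iteration. A subform of $\rho\otimes\sigma$
of codimension $c<2^n$ is called a \emph{neighbor} of $\rho\otimes\sigma$.
When $\rho\otimes\sigma$ is anisotropic and $\dim\sigma\geq2$, such a subform
is stably birational to $\rho\otimes\sigma$ and has first Witt index at least
$2^n-c$. The two problems therefore predict that neighbors of equal dimension
are birational, and that they are ruled if $c<2^n-1$.

We confirm both predictions for all $n$ and all nonsingular $\sigma$ of
dimension at least $3$, in every characteristic. We also show that
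multiplication by a Pfister form preserves birational equivalence of quadrics.

\begin{thm}\label{TH:main-I}
	Let $\rho=\Pf{a_1,\dots,a_n}$, let $\sigma$ and $\sigma'$ be nonsingular
	quadratic forms over $F$ of dimension at least $3$, and let $\vphi$ and
	$\vphi'$ be neighbors of $\rho\otimes\sigma$ and $\rho\otimes\sigma'$,
	respectively.
	\begin{enumerate}
		\item[(i)] If $X_\sigma\bir X_{\sigma'}$ and $\dim\vphi=\dim\vphi'$,
		then $X_\vphi\bir X_{\vphi'}$. In particular,
		$X_{\rho\otimes\sigma}\bir X_{\rho\otimes\sigma'}$.
		\item[(ii)] More generally, if $X_\sigma\bir X_{\sigma'}\times\bbP^m$
		and $e:=\dim\vphi-\dim\vphi'\geq0$, then
		$X_\vphi\bir X_{\vphi'}\times\bbP^e$.
		\item[(iii)] If $\vphi$ has codimension less than $2^n-1$, or if
		$X_\sigma$ is ruled, then $X_\vphi$ is ruled.
	\end{enumerate}
\end{thm}

This follows from a formula for the birational type of a neighbor.
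For $a\in\units{F}$, let
\[
T_a=\Spec F[\theta,\theta^{-1},(\theta^2-a)^{-1}]
\qquad\text{and}\qquad \theta'=a/\theta .
\]
Note that $\theta-\theta'$ is invertible on $T_a$. Given a variety $Y$, the
involution $\iota(y_1,y_2,\theta)=(y_2,y_1,\theta')$ therefore acts freely on
$Y\times Y\times T_a$, and we set
\[
D_a(Y)=(Y\times Y\times T_a)/\iota .
\]
This is a variety of dimension $2\dim Y+1$.

\begin{thm}\label{TH:main-II}
	Let $\rho$ and $\sigma$ be as in Theorem~\ref{TH:main-I}, and let $\vphi$
	be a subform of $\rho\otimes\sigma$ of codimension $c<2^n$. Then
	\[
	X_\vphi\ \bir\ D_{a_1}D_{a_2}\cdots D_{a_n}(X_\sigma)\times\bbP^{2^n-1-c}.
	\]
\end{thm}

The closest earlier results are those of Ahmad and Ohm \cite{AO}, Roussey
\cite{Roussey} and Totaro \cite{Totaro_bir}. They cover neighbors of a special
shape, made of whole scalar multiples of $\rho$ and one subform of a further
multiple, and neighbors of small codimension, for which one can use composition
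algebras. To our knowledge, arbitrary neighbors had not been treated for
$n\geq4$, where no composition algebra exists, and the passage from
$\sigma,\sigma'$ to $\rho\otimes\sigma,\rho\otimes\sigma'$ was known in general
only for stable birational equivalence \cite{Roussey}.

The operation $D_a$ is not new. It is the case $p=2$ of the inductive step in
Rost's construction of norm varieties \cite{SJ}, and Nguyen \cite{Nguyen}
identified the resulting norm varieties with quadrics, up to birational
equivalence. The computation in Lemma~\ref{LM:cone} is the classical one for
quadratic forms under quadratic extensions; compare \cite{EL}. What we add is
that, for an arbitrary $\sigma$, this computation carries fibrations by linear
spaces to fibrations by linear spaces. It can therefore be iterated, and the
result can be cut by an arbitrary subspace.

\medskip

The bounds on the codimension in Theorem~\ref{TH:main-I} are sharp
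(Example~\ref{EX:sharp}). We do not settle either of the two problems for all
quadrics. In particular, we leave open the following weak form of the quadratic
Zariski problem.

\begin{que}
	Suppose that $X_\sigma$ and $X_{\sigma'}$ are stably birational and have the
	same dimension. Are $X_{\rho\otimes\sigma}$ and $X_{\rho\otimes\sigma'}$
	birational for every Pfister form $\rho$ of dimension at least $2$?
\end{que}

\section{Proof of Theorem~\ref{TH:main-II}}

Throughout, we regard vector spaces and vector bundles as varieties.
We write $C_q\subseteq V$ for the affine cone $q=0$. If $b_q$ has rank at
least $3$, then $q$ has a nonsingular subform of dimension at least $3$. The
polynomial $q$ is then absolutely irreducible, so $C_q$ and $X_q$ are varieties.

We shall use the same change of coordinates three times. For a vector space
$V$, the formulas
\begin{equation}\label{EQ:coord}
u_1=x-\theta y,\qquad u_2=x-\theta' y
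\end{equation}
define an automorphism $(x,y)\mapsto(u_1,u_2)$ of the trivial vector bundle
$(V\oplus V)\times T_a$, because $\theta-\theta'$ is invertible. In the
coordinates $(x,y,\theta)$, the involution
$(u_1,u_2,\theta)\mapsto(u_2,u_1,\theta')$ becomes
$(x,y,\theta)\mapsto(x,y,\theta')$.

\begin{lem}\label{LM:formal}
	Let $Y$ and $Y'$ be varieties and let $a\in\units{F}$.
	\begin{enumerate}
		\item[(i)] A birational morphism $Y\to Y'$ induces a birational
		morphism $D_a(Y)\to D_a(Y')$. If $Y\bir Y'$, then
		$D_a(Y)\bir D_a(Y')$.
		\item[(ii)] $D_a(Y\times\bbP^m)\bir D_a(Y)\times\bbP^{2m}$.
		\item[(iii)] If $Y$ is rational, then so is $D_a(Y)$.
	\end{enumerate}
\end{lem}

\begin{proof}
	The construction is functorial, and it takes a dense open subset of $Y$ to a
	dense open subset of $D_a(Y)$. This gives (i).
	Applying \eqref{EQ:coord} with $V=F^m$ gives an isomorphism
	$D_a(Y\times\bbA^m)\cong D_a(Y)\times\bbA^{2m}$, hence (ii).
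	Finally, $D_a(\Spec F)$ has function field $F(\theta+\theta')$, so (iii)
	follows from (i) and (ii).
\end{proof}

\begin{lem}\label{LM:cone}
	Let $\sigma$ be a nonsingular quadratic form of dimension at least $3$ on
	$V$, and let $q=\Pf{a}\otimes\sigma$, that is,
	$q(x,y)=\sigma(x)-a\sigma(y)$. Then the map
	$(u_1,u_2,\theta)\mapsto(x,y)$ determined by \eqref{EQ:coord} induces a
	birational morphism $D_a(C_\sigma)\to C_q$.
\end{lem}

\begin{proof}
	Consider the polynomial
	\[
	f(s)=\sigma(x-sy)=\sigma(y)s^2-b_\sigma(x,y)s+\sigma(x).
	\]
	In the coordinates $(x,y,\theta)$, the closed subscheme
	$C_\sigma\times C_\sigma\times T_a$ of $(V\oplus V)\times T_a$ is defined by
	$f(\theta)=f(\theta')=0$. Since $\theta-\theta'$ is invertible, these
	equations are equivalent to $f(s)=\sigma(y)(s-\theta)(s-\theta')$, that is, to
	\begin{equation}\label{EQ:two}
	\sigma(x)=a\sigma(y),\qquad b_\sigma(x,y)=(\theta+\theta')\sigma(y).
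	\end{equation}
	By the first equation, forgetting $\theta$ defines a morphism
	$h:C_\sigma\times C_\sigma\times T_a\to C_q$, and $h\circ\iota=h$.

	Let $C^\circ\subseteq C_q$ be the open subset on which $\sigma(y)\neq0$ and
	$b_\sigma(x,y)^2\neq4a\sigma(y)^2$. It is nonempty. Indeed, over an
	algebraic closure of $F$, take $u_1,u_2\in C_\sigma$ with
	$b_\sigma(u_1,u_2)\neq0$ and any $\theta\in T_a$. Then
	$y=(u_2-u_1)/(\theta-\theta')$ satisfies $\sigma(y)\neq0$, and
	\eqref{EQ:two} gives
	$b_\sigma(x,y)^2-4a\sigma(y)^2=(\theta-\theta')^2\sigma(y)^2\neq0$.

	On $C^\circ$, put $t=b_\sigma(x,y)/\sigma(y)$, so that $t^2-4a$ is
	invertible. By \eqref{EQ:two}, $h^{-1}(C^\circ)$ is obtained from $C^\circ$
	by adjoining a root $\theta$ of $s^2-ts+a$. (Such a root automatically lies
	in $T_a$, as $\theta(t-\theta)=a$ and $(\theta-\theta')^2=t^2-4a$.) Thus,
	$h^{-1}(C^\circ)\to C^\circ$ is an \'etale double cover with deck
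	transformation $\iota$, and $h^{-1}(C^\circ)/\iota\cong C^\circ$.
	As $D_a(C_\sigma)$ and $C_q$ are integral, the lemma follows.
\end{proof}

Let $q$ be a nonsingular quadratic form of dimension at least $3$ on $V$.
A \emph{linear ruling} of $q$ of rank $r\geq1$ is a pair $(Z,\calL)$ consisting
of a variety $Z$ and a rank-$r$ subbundle $\calL\subseteq V\times Z$, such that
the projection $\calL\to V$ is a birational morphism to $C_q$.
In this case, the fibers $\calL_z$ are totally isotropic. Moreover, writing
$\bbP(\calL)$ for the bundle of lines in $\calL$, the induced morphism
$\bbP(\calL)\to X_q$ is birational. To see this, pass to the homogeneous
elements of degree $0$ in the function fields of $\calL$ and $C_q$.

\begin{example}\label{EX:taut}
	The tautological line bundle on $Z=X_q$ is a linear ruling of $q$ of
	rank $1$.
\end{example}

\begin{prp}\label{PR:double}
	Let $\sigma$ be a nonsingular quadratic form of dimension at least $3$
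	with a linear ruling $(Z,\calL)$ of rank $r$, and let $a\in\units{F}$.
	Then $q=\Pf{a}\otimes\sigma$ has a linear ruling $(D_a(Z),\calL')$ of
	rank $2r$.
\end{prp}

\begin{proof}
	Let $V$ be the underlying space of $\sigma$ and let
	$\tilde{Z}=Z\times Z\times T_a$. Define
	$\tilde{\calL}\subseteq(V\oplus V)\times\tilde{Z}$ by
	\[
	\tilde{\calL}_{(z_1,z_2,\theta)}=
	\{(x,y)\suchthat x-\theta y\in\calL_{z_1},\ x-\theta'y\in\calL_{z_2}\}.
	\]
	The change of coordinates \eqref{EQ:coord} shows that $\tilde{\calL}$ is a
	subbundle of rank $2r$, and identifies it with $\calL\times\calL\times T_a$.
	The involution $\iota$ of $\tilde{Z}$ exchanges the two defining conditions.
	The corresponding morphism from $\tilde{Z}$ to the Grassmannian of
	$V\oplus V$ is therefore $\iota$-invariant, so $\tilde{\calL}$ is the
	pullback of a rank-$2r$ subbundle
	$\calL'\subseteq(V\oplus V)\times D_a(Z)$.

	Now, $\calL'$ is the quotient of $\tilde{\calL}$ by the involution which
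	fixes $(x,y)$ and acts as $\iota$ on $\tilde{Z}$. Under
	$\tilde{\calL}\cong\calL\times\calL\times T_a$, this is the involution
	defining $D_a(\calL)$. Thus, $\calL'\cong D_a(\calL)$, and the projection
	$\calL'\to V\oplus V$ becomes the composition
	\[
	D_a(\calL)\to D_a(C_\sigma)\to C_q .
	\]
	The first arrow is birational by Lemma~\ref{LM:formal}(i), and the second by
	Lemma~\ref{LM:cone}.
\end{proof}

In order to pass to subforms, we need to put a subspace in general position
with respect to a linear ruling.

\begin{lem}\label{LM:transversal}
	Let $q$ be a nonsingular quadratic form on a vector space $V$ over an
	algebraically closed field $K$. Suppose that $d:=\dim V\geq3r$, and let
	$W\subseteq V$ be a subspace of codimension $c<r$. Then there is a totally
	isotropic subspace $\Lambda$ of dimension $r$ with $\Lambda+W=V$.
\end{lem}

\begin{proof}
	We construct totally isotropic subspaces $A_0\subset\dots\subset A_c$ with
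	$\dim A_j=j$ and $A_j\cap W=A_j\cap W^\perp=0$. Start with $A_0=0$, and
	suppose that $A=A_j$ is given, with $j<c$.

	We have $A^\perp\nsubseteq W+A$. Otherwise, taking orthogonal complements
	gives $W^\perp\cap A^\perp\subseteq A$. This contradicts $A\cap W^\perp=0$,
	because $\dim(W^\perp\cap A^\perp)\geq c-j>0$.
	We also have $A^\perp\nsubseteq W^\perp+A$, because $d-j>c+j$.

	The restriction of $q$ to $A^\perp$ is the pullback of a nonsingular form on
	$A^\perp/A$, which has dimension $d-2j\geq3$. Its zero set is therefore
	irreducible and lies in no proper subspace of $A^\perp$. Consequently, there
	is $v\in A^\perp$ with $q(v)=0$ lying in neither $W+A$ nor $W^\perp+A$,
	and we may take $A_{j+1}=A+Kv$.

	By construction, $A_c\oplus W=V$. Since $q$ has Witt index
	$\lfloor d/2\rfloor\geq r$, we can enlarge $A_c$ to a totally isotropic
	subspace $\Lambda$ of dimension $r$.
\end{proof}

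\begin{prp}\label{PR:cut}
	Suppose that $F$ is infinite. Let $q$ be a nonsingular quadratic form on $V$
	with a linear ruling $(Z,\calL)$ of rank $r$, and assume that
	$\dim V\geq3r$. If $\vphi$ is a subform of $q$ of codimension $c<r$, then
	$X_\vphi\bir Z\times\bbP^{r-1-c}$.
\end{prp}

\begin{proof}
	Write $\vphi=q|_W$. The rank of $b_\vphi$ is at least $\dim V-2c\geq3$, so
	$X_\vphi$ is a variety. Choose a dense open subset $U\subseteq X_q$ over
	which the birational morphism $p:\bbP(\calL)\to X_q$ is an isomorphism, and
	let $z:U\to Z$ be the composition of $p^{-1}$ with the bundle projection.

	Let $K$ be an algebraic closure of $F$. By Lemma~\ref{LM:transversal}, there
	is a totally isotropic subspace $\Lambda\subseteq V_K$ of dimension $r$ with
	$\Lambda+W_K=V_K$. Since $c<r$, we may choose a line
	$\ell\subseteq\Lambda\cap W_K$. Consider the Zariski open set
	\[
	\Omega=\{g\in\mathrm{O}(q_K)\suchthat g\ell\in U(K)
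	\text{ and }\calL_{z(g\ell)}+gW_K=V_K\}.
	\]
	It is nonempty. Indeed, pick $\ell_0\in U(K)$ and a linear isomorphism
	$\Lambda\to\calL_{z(\ell_0)}$ taking $\ell$ to $\ell_0$. Both spaces are
	totally isotropic, so by Witt's theorem \cite[Theorem~8.3]{EKM} this
	isomorphism extends to an isometry of $q_K$, which lies in $\Omega$.

	We claim that $\Omega$ contains an isometry defined over $F$. By the
	Cartan--Dieudonn\'e theorem, $\mathrm{O}(q_K)$ is generated by the
	reflections
	\[
	s_v(x)=x-q(v)^{-1}b_q(x,v)v,\qquad q(v)\neq0;
	\]
	see \cite[Chapters~6 and~14]{Grove}, the latter for characteristic $2$.
	Thus, for some $m$, the tuples $(v_1,\dots,v_m)$ of anisotropic vectors with
	$s_{v_1}\cdots s_{v_m}\in\Omega$ form a nonempty open subset of $V_K^m$.
	As $F$ is infinite, this subset meets $V^m$, which proves the claim.

	Replacing $W$ by its image under such an isometry does not change the
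	isometry class of $\vphi$. We may therefore assume that $X_\vphi$ meets
	$U_0:=z^{-1}(Z_0)$, where $Z_0\subseteq Z$ is the open subset over which
	$\calL\to(V/W)\times Z$ is surjective. Let $\calM$ be the kernel of this map
	over $Z_0$. It is a vector bundle of rank $r-c$, and $\bbP(\calM)$ is the
	scheme-theoretic preimage of $X_\vphi=X_q\cap\bbP(W)$ in
	$\bbP(\calL|_{Z_0})$. Hence, $p$ restricts to an isomorphism
	\[
	\bbP(\calM)\cap p^{-1}(U_0)\to X_\vphi\cap U_0 .
	\]
	These are nonempty open subsets of the varieties $\bbP(\calM)$ and
	$X_\vphi$, so $X_\vphi\bir\bbP(\calM)\bir Z\times\bbP^{r-1-c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main-II}]
	Put $Z=D_{a_1}\cdots D_{a_n}(X_\sigma)$. Starting with
	Example~\ref{EX:taut} and applying Proposition~\ref{PR:double} $n$ times, we
	obtain a linear ruling $(Z,\calL)$ of $\rho\otimes\sigma$ of rank $2^n$.
	Since $\dim(\rho\otimes\sigma)\geq3\cdot2^n$, Proposition~\ref{PR:cut} gives
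	the theorem when $F$ is infinite.

	Suppose that $F$ is finite. Each of $\sigma$ and $\vphi$ has a nonsingular
	subform of dimension at least $3$, which is isotropic. Thus, $X_\sigma$ and
	$X_\vphi$ have smooth $F$-points and are rational. By
	Lemma~\ref{LM:formal}(iii), $Z$ is rational as well. Both sides of the
	required formula are therefore rational of dimension $2^n\dim\sigma-c-2$.
\end{proof}

\begin{example}\label{EX:char-two}
	In characteristic $2$, one may also multiply a \emph{quadratic} Pfister form
	$\pi$ by a bilinear form $\beta=\langle b_1,\dots,b_m\rangle$ with
	$b_i\in\units{F}$. Our argument covers these multiples too, provided that
	$m\geq3$ and $\pi\otimes\beta$ is anisotropic (so that $F$ is infinite).

	Indeed, write $\pi=\Pf{a_1,\dots,a_n}\otimes N_{E/F}$ with $E/F$ a separable
	quadratic extension. Then $\sigma=N_{E/F}\otimes\beta$ is given by
	$v\mapsto h(v,v)$ for a hermitian form $h$ on $E^m$. The isotropic $E$-lines
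	of $h$ form an $F$-variety $Z$, which is a twisted form of the variety of
	point--hyperplane flags in $\bbP^{m-1}$. Its tautological bundle is a linear
	ruling of $\sigma$ of rank $2$, the inverse birational map being
	$v\mapsto(v,Ev)$. By Propositions~\ref{PR:double} and~\ref{PR:cut}, every
	subform $\vphi$ of $\pi\otimes\beta$ of codimension $c<\dim\pi$ satisfies
	$X_\vphi\bir D_{a_1}\cdots D_{a_n}(Z)\times\bbP^{\dim\pi-1-c}$.
\end{example}

\section{Proof of Theorem~\ref{TH:main-I}}

\begin{proof}[Proof of Theorem~\ref{TH:main-I}]
	Write $D=D_{a_1}\cdots D_{a_n}$ and $N=2^n$, and let $c$ and $c'$ be the
	codimensions of $\vphi$ and $\vphi'$. Suppose that
	$X_\sigma\bir Y\times\bbP^m$ for some variety $Y$ and some $m\geq0$.
	By Lemma~\ref{LM:formal}, $D(X_\sigma)\bir D(Y)\times\bbP^{Nm}$, so
	Theorem~\ref{TH:main-II} gives
	\begin{equation}\label{EQ:product}
	X_\vphi\bir D(Y)\times\bbP^{N(m+1)-1-c}.
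	\end{equation}

	To prove (ii), take $Y=X_{\sigma'}$. Then $\dim\sigma=\dim\sigma'+m$, hence
	$e=Nm-c+c'$, and the exponent in \eqref{EQ:product} equals $(N-1-c')+e$.
	On the other hand, $X_{\vphi'}\bir D(Y)\times\bbP^{N-1-c'}$ by
	Theorem~\ref{TH:main-II}. It follows that
	$X_\vphi\bir X_{\vphi'}\times\bbP^e$. Part (i) is the case $m=e=0$.

	For (iii), take $Y=X_\sigma$ and $m=0$ if $c<N-1$. If $X_\sigma$ is ruled,
	choose $Y$ with $X_\sigma\bir Y\times\bbP^1$ and take $m=1$. In both cases,
	the exponent in \eqref{EQ:product} is positive.
\end{proof}

\begin{example}
	Assume that $F$ has characteristic not $2$. Ahmad and Ohm \cite{AO} and
	Roussey \cite{Roussey} answered the quadratic Zariski problem positively for
	forms of dimension at most $7$. Thus, if $\sigma$ and $\sigma'$ have the same
	dimension $d$, with $3\leq d\leq7$, and their quadrics are merely stably
	birational, then all neighbors of $\rho\otimes\sigma$ and
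	$\rho\otimes\sigma'$ of a given dimension have birational quadrics.

	Next, let $\sigma$ be Vishik's $16$-dimensional form, which has
	$i_1(\sigma)=2$ and is not divisible by a binary form. Totaro
	\cite{Totaro_bir} showed that $X_\sigma$ is ruled. By \eqref{EQ:product},
	$X_{\rho\otimes\sigma}$ is birational to the product of a variety with
	$\bbP^{2^{n+1}-1}$ for every $n$-fold Pfister form $\rho$.
\end{example}

\begin{example}\label{EX:sharp}
	The bounds on the codimension in Theorem~\ref{TH:main-I} cannot be relaxed.
	Let $F=\mathbb{C}(a_1,\dots,a_n,s_1,\dots,s_d)$ be a rational function field
	with $d\geq3$, and let $\rho=\Pf{a_1,\dots,a_n}$ and
	$\sigma=\langle s_1,\dots,s_d\rangle$. A diagonal form whose entries are, up
	to sign, distinct square-free monomials in independent variables is
	anisotropic. In particular, $\rho\otimes\sigma$ is anisotropic.

	The field $L=F(\sqrt{-s_1s_2})$ is purely transcendental over
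	$\mathbb{C}(a_1,\dots,a_n,s_2,\dots,s_d)$. Hence,
	$\rho\otimes\langle s_2,\dots,s_d\rangle$ stays anisotropic over $L$, while
	$\rho\otimes\langle s_1,\dots,s_{d-1}\rangle$ becomes isotropic. These two
	subforms of codimension $2^n$ therefore have quadrics which are not even
	stably birational.

	Moreover, $\rho\otimes\sigma$ has Witt index exactly $2^n$ over $L$, so
	$i_1(\rho\otimes\sigma)=2^n$. For an anisotropic form $q$, a subform of
	codimension $c<i_1(q)$ has first Witt index $i_1(q)-c$; see \cite{KM}.
	Thus, every subform of $\rho\otimes\sigma$ of codimension $2^n-1$ has first
	Witt index $1$, and its quadric is not ruled, by Karpenko's theorem quoted
	in the introduction.
\end{example}

\end{document}
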